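\documentclass[a4paper,12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\title{\boldmath New Physics in $e^+e^-\to Z\gamma$ with polarized beams:
A complete classification of measurable triple gauge and contact couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Limits on neutral triple gauge boson couplings (TGCs) from $e^+e^-\to Z\gamma$
are derived on the assumption that most or all $e^+e^-Z\gamma$ contact
interactions vanish. We remove this assumption and determine, to all orders in
the derivative expansion, which tree-level amplitudes can be told apart when the
beams are polarized and the $Z$ decay is fully reconstructed. Two amplitudes give
the same distributions if and only if they differ by a rotation of the photon
polarization with a generator of an explicit polynomial form. It follows that
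exactly 4 of the 16 real TGC parameters can be measured independently of contact
interactions with longitudinal polarization, and exactly 8 with transverse
polarization. In the standard model effective field theory at dimension 8,
exactly one combination of operators has no linear effect on any distribution, at
any energy, for unpolarized or longitudinally polarized beams. It violates CP and
contains the TGC $h_1$. With transverse polarization, all nine dimension-8
parameters are determined at a single energy. We construct the asymmetry that
measures the missing one and give its sensitivity in closed form.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The Standard Model (SM) has no tree-level coupling among three neutral gauge
bosons. The process $e^+e^-\to Z\gamma$ is therefore a clean probe of physics
beyond the SM (BSM). At the International Linear Collider (ILC) it can be studied
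with longitudinal polarization (LP) or transverse polarization (TP) of both
beams~\cite{MP}. BSM effects are usually described by the anomalous triple gauge
boson couplings (TGCs) $h_i^V$, with $i=1,\dots,4$ and
$V=\gamma,Z$~\cite{Hag,GLR}. Those with $i=1,2$ violate CP. A more general
description uses $e^+e^-Z\gamma$ contact interactions~\cite{AL,AR}.

Ananthanarayan, Lahiri, Patra and Rindani~\cite{ALPR} brought the two
descriptions together. They added a dimension-8 vertex $h_5^Z$, expressed the
TGCs as contact interactions, and computed the linear-order distributions with LP
and TP, summed over final spins. Those distributions have too few terms to
separate the couplings, and limits were obtained for one coupling at a time. They
also proposed the relations between the two sets of couplings as a test of
whether TGCs account for all of the new physics.

The subject has since advanced in two directions. On the side of observables, the
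$Z$ decay distribution has been used to obtain simultaneous limits on the
lowest-dimension TGCs~\cite{RS}, and optimal observables have been
applied~\cite{JL}. Ellis, He and Xiao have matched the TGCs to the SM effective
field theory (SMEFT), in which they first arise at dimension~8~\cite{Degrande},
and have derived sensitivities for CP-conserving~\cite{EHX20,EHX22} and
CP-violating~\cite{EHX25} couplings. Dimension-8 TGCs are now also constrained at
the LHC~\cite{CMS}. On the side of interactions, Bellazzini and Riva~\cite{BR}
stressed that contact operators with angular momentum 2 enter at the same order
as the TGCs. Complete lists of operators are known at dimension 8 in the
SMEFT~\cite{Murphy,Li}, and at any dimension in the broken phase~\cite{DKMSW,BC}.

These lists say which interactions give different \emph{amplitudes}. They do not
say which give different \emph{distributions}, and the sensitivity studies all
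work within a small subset of them. To our knowledge it has not been established
which TGCs can be measured at all once contact interactions are admitted.

In the present work we answer this question completely at tree level. We allow
every chirality-conserving local interaction and the full $Z$ decay distribution.
The electron mass and the $Z$ width are neglected, and the photon polarization is
not observed. It is well known that an unobserved index may be rotated by a
unitary matrix~\cite{HJW}, and this has been exploited for the angular
distribution of $B\to K^*\ell^+\ell^-$~\cite{Egede}. Our main result identifies
exactly which of these rotations are produced by local operators. The lowest one
occurs already at dimension 8 in the SMEFT. As a result, linear-order limits on
$h_1^V$ from unpolarized or LP beams, such as those of Refs.~\cite{RS,EHX25},
leave one direction unconstrained when all dimension-8 operators are included. TP
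removes this direction and leaves no other.

The paper is arranged as follows. In Sec.~\ref{sec:form} we give the distribution
for the general amplitude and reduce to a common basis the couplings of
Ref.~\cite{ALPR}. The main result is proved in Sec.~\ref{sec:sym}, and it is
applied to the TGCs and the SMEFT in Sec.~\ref{sec:meas}. An asymmetry for the
missing coupling is constructed in Sec.~\ref{sec:asym} and evaluated in
Sec.~\ref{sec:num}. Sec.~\ref{sec:concl} contains our conclusions.
Appendix~\ref{app:amp} evaluates the amplitudes, and Appendix~\ref{app:basis}
proves that the basis is complete.

\section{\boldmath Formalism for the process $e^+e^-\to Z\gamma$}\label{sec:form}

We consider
\begin{equation}
e^-(p_-)+e^+(p_+)\to\gamma(k_1)+Z(k_2),\qquad Z\to f\bar f .
\end{equation}
Let $\sigma=\pm1$ be the electron chirality, $\lambda=\pm1$ the photon helicity,
and $\eta=\sigma\lambda$. The photon has polar angle $\theta$ and azimuth $\phi$
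about the $e^-$ beam. We use units with $m_Z=1$, so that $s>1$, and write
\begin{equation}
\begin{gathered}
c=\cos\theta,\quad S=\sin\theta,\quad r=\sqrt s,\quad D=\tfrac12(s-1),\quad
q=p_-+p_+,\quad P=p_--p_+,\\
t=-D(1-c),\qquad u=-D(1+c),\qquad y=t-u=2Dc .
\end{gathered}
\end{equation}
The $Z$ couplings of the electron are $g_\sigma=g_V-\sigma g_A$, with
$g_V=-1+4s_W^2$ and $g_A=-1$. Our proofs use only $g_\pm\neq0$ and
$g_+^2\ne g_-^2$, so $g_\pm$ may be taken to be the physical on-shell couplings.

The conjugated polarization vectors of the photon and the $Z$ are denoted by $a$
and $b$, and $J^\mu=\bar v(p_+)\gamma^\mu u(p_-)$. We take the $z$ axis along the
photon, and the $x$ and $y$ axes along increasing $\theta$ and $\phi$. When $b$
runs over the three linear polarizations of the $Z$, an amplitude becomes a
complex three-vector $M_{\sigma\lambda}$. In units of $e^2/(4s_Wc_W)$, the SM
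amplitude is (see Appendix~\ref{app:amp})
\begin{equation}\label{sm}
M^0_{\sigma\lambda}=\frac{g_\sigma N_{\sigma\lambda}}{\sqrt2\,DS},\qquad
N_{\sigma\lambda}=s(c+\eta)\,\bm e_\lambda+(c-\eta)\,\bm e_{-\lambda}
+2rS\,\hat{\bm z},
\end{equation}
where $\bm e_\lambda=(1,i\lambda,0)$.

For any amplitude, let $M_\sigma$ be the $3\times2$ matrix with columns
$M_{\sigma+}$ and $M_{\sigma-}$, and put
$R^{\sigma\sigma'}=M_\sigma M_{\sigma'}^\dagger$. If $\bm\ell$ is the direction
of $f$ in the $Z$ rest frame, the fully differential cross section is
\begin{equation}\label{master}
\frac{d\sigma}{d\Omega\,d\Omega_\ell}=\frac{3\,{\cal B}\,{\rm Br}_f}{128\pi}
\sum_{\sigma,\sigma'}\rho_{\sigma\sigma'}R^{\sigma\sigma'}_{ij}
\left(\delta_{ij}-\ell_i\ell_j-iA_f\,\epsilon_{ijk}\ell_k\right),\qquad
{\cal B}=\frac{\alpha^2(s-1)}{16s_W^2c_W^2s^2}.
\end{equation}
Here $A_f=(g_{fL}^2-g_{fR}^2)/(g_{fL}^2+g_{fR}^2)$, and the beam density
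matrix~\cite{Hikasa} is
\begin{equation}
\rho_{\sigma\sigma}=(1+\sigma P_L)(1-\sigma\overline P_L),\qquad
\rho_{+-}=\rho_{-+}^*=-P_T\overline P_T\,e^{2i\phi},
\end{equation}
with both transverse polarizations along $\phi=0$. For $A_f\ne0$, the dependence
on $\bm\ell$ determines the whole Hermitian matrix $\sum\rho R$. The complete
information available at each $s$ and $\theta$ is therefore
\begin{equation}\label{data}
\mbox{LP:}\quad R^{++},\ R^{--};\qquad\qquad
\mbox{TP:}\quad R^{++}+R^{--},\ R^{+-}.
\end{equation}
LP here means at least two runs with different $\rho_{++}/\rho_{--}$. TP means
one run with purely transverse polarization of both beams.

\subsection{BSM physics from general contact interactions}

We call an amplitude \emph{local} if it is gauge invariant and has the form
$\bar v\,\Gamma_{\alpha\beta}u\,a^\alpha b^\beta$, with $\Gamma$ covariant,
chirality conserving and polynomial in the momenta. Define
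\begin{equation}
f(X,Y)=(X\cdot k_1)(Y\cdot a)-(X\cdot a)(Y\cdot k_1)
\end{equation}
and the shorthand
\begin{equation}
[x_2,x_0,x_1]=\frac{D}{\sqrt2}\left\{x_2\,S(c+\eta)\,\bm e_\lambda
+x_0\,S\,\bm e_{-\lambda}+x_1\,r(c+\eta)\,\hat{\bm z}\right\}.
\end{equation}
The subscript of $x_i$ is the magnitude of the total final spin along $z$. Three
local amplitudes are
\begin{equation}\label{ABC}
\begin{aligned}
A&=f(b,J)=[0,-1,1],\\
B&=(b\cdot q)f(q,J)=[0,0,D],\\
C&=(b\cdot P)f(q,J)=\tfrac12[-s,\,-s(c+\eta),\,(s+1)c].
\end{aligned}
\end{equation}
For each $\sigma$ and $\lambda$, the local amplitudes are precisely
\begin{equation}\label{local}
\delta M_{\sigma\lambda}=\alpha_{\sigma\lambda}A+\beta_{\sigma\lambda}B
+\gamma_{\sigma\lambda}C ,
\end{equation}
where the twelve coefficients are arbitrary complex polynomials in $t$ and $u$,
uniquely fixed by $\delta M$. Bases of this kind are constructed in
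Refs.~\cite{DKMSW,BC}. Since we need the absence of poles in the coefficients for
this particular basis, a proof is given in Appendix~\ref{app:basis}.

\subsection{Reduction of the anomalous TGCs}

The TGCs enter through $h_i^\sigma=h_i^\gamma+g_\sigma h_i^Z$, with
$h_5^\gamma=0$. We normalize them as in the cross sections of Ref.~\cite{ALPR}.
In the gauge $a\cdot q=0$ they give
\begin{align}
\delta M=i\big\{&h_1^\sigma f(b,J)-h_2^\sigma(b\cdot q)f(q,J)
+h_3^\sigma\epsilon(a,b,J,k_1)\nonumber\\
&-h_4^\sigma(b\cdot q)\,\epsilon(a,q,J,k_1)
+h_5^\sigma D\,\epsilon(a,b,J,k_2+q)\big\},
\end{align}
where $\epsilon(\dots)$ is the contraction with the Levi-Civita tensor and
$\epsilon^{0123}=1$. By Eq.~(\ref{eps}), the last term equals
$\lambda h_5^\sigma\{\frac12(3s+1)A-2B\}$, and the first four give
\begin{equation}\label{tgc}
\delta M=(ih_1^\sigma+\lambda h_3^\sigma)A-(ih_2^\sigma+\lambda h_4^\sigma)B
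=[0,\,-ih_1^\sigma-\lambda h_3^\sigma,\,
i\bar h_1^\sigma+\lambda\bar h_3^\sigma],
\end{equation}
with $\bar h_1=h_1-Dh_2$ and $\bar h_3=h_3-Dh_4$. The whole effect of $h_5^Z$ is
thus the replacement
\begin{equation}\label{h5}
h_3^Z\to h_3^Z+\tfrac12(3s+1)h_5^Z,\qquad h_4^Z\to h_4^Z+2h_5^Z .
\end{equation}
At a fixed energy no observable separates it from this combination. What it adds
is a slope in $s$ for $h_3^Z$, of the kind later introduced in Ref.~\cite{EHX22}.

We therefore keep $h_1^V,\dots,h_4^V$, regarded as complex form factors at the
given energy. These are 16 real parameters. Since $d^1_{\sigma0}\propto S$ and
$d^1_{\sigma\lambda}\propto c+\eta$, Eq.~(\ref{tgc}) is the most general
amplitude of angular momentum 1, in agreement with the counting of
Ref.~\cite{Hag}. Any local amplitude splits uniquely into a TGC part and a
remainder of angular momentum at least 2. By orthogonality of the $d$ functions,
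the TGC part is
\begin{equation}\label{proj}
\Big[0,\ \tfrac34\int_{-1}^1dc\,S^2x_0,\
\tfrac38\int_{-1}^1dc\,(c+\eta)^2x_1\Big].
\end{equation}
This defines the TGCs independently of any choice of operator basis.

Table~\ref{tab:red} reduces the seven contact structures of Ref.~\cite{ALPR} in
the same way. As a check, the relation
\begin{equation}
M^{0\dagger}_{\sigma\lambda}[x_2,x_0,x_1]
=g_\sigma\left\{sx_2(c+\eta)^2+x_0(c-\eta)+sx_1(c+\eta)\right\}
\end{equation}
reproduces the spin-summed LP coefficients given there for both kinds of
coupling.

\begin{table}[t]
\centering
\begin{tabular}{||c|c||}\hline
Structure & Amplitude\\ \hline\hline
1 & $C+\eta(B-sA)$\\ \hline
2, 3 & $\frac12(1-\eta)(B\pm C)$\\ \hline
4, 5 & $\frac12(1+\eta)(B\pm C)$\\ \hline
6 & $A$\\ \hline
7 & $-(1+\eta)A$\\ \hline
\end{tabular}
\caption{The contact structures of Ref.~\cite{ALPR} in the basis~(\ref{ABC}).
Structure $j$ enters $\delta M$ multiplied by $i(v_j-\sigma a_j)$, where $v_j$
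and $a_j$ are its vector and axial couplings.}
\label{tab:red}
\end{table}

\section{Continuous symmetries of the distributions}\label{sec:sym}

The starting point is that the SM amplitude becomes local when its poles are
removed, even if the photon helicity is reversed. Comparing Eqs.~(\ref{sm}) and
(\ref{ABC}), we find
\begin{align}
G\equiv\frac{tu}{g_\sigma}M^0_{\sigma\lambda}
&=[s,\,c-\eta,\,2(\eta-c)]\nonumber\\
&=\{y+\eta(s+1)\}A-2\eta B-2C,\label{G}\\
G'\equiv\frac{stu}{g_\sigma}M^0_{\sigma,-\lambda}
&=s\,[1,\,s(c-\eta),\,2(\eta-c)]\nonumber\\
&=s\{\eta(s+1)-y\}A+2(y-\eta s)B-2C.\label{Gp}
\end{align}
Let $\mathfrak h$ be the set of anti-Hermitian matrices
\begin{equation}\label{H}
H=tu\begin{pmatrix}i\chi_+&-s\,w^*\\ s\,w&i\chi_-\end{pmatrix},
\end{equation}
where $\chi_\pm$ are real polynomials and $w$ is a complex polynomial in $t$ and
$u$. They act on the photon helicity. With $w_+=w$ and $w_-=-w^*$,
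\begin{equation}\label{blind}
(M^0_\sigma H)_\lambda=g_\sigma\left(i\chi_\lambda G+w_\lambda G'\right).
\end{equation}
By an \emph{effective amplitude} we mean a formal series
$M=M^0+\sum_{n\ge1}\Lambda^{-2n}\delta M^{(n)}$ with local $\delta M^{(n)}$. We
call $\delta M$ \emph{blind} if it does not change the data~(\ref{data}) at
linear order.

\begin{theorem}\label{thm}
(i) A local amplitude is blind for LP if and only if
$\delta M_\sigma=M^0_\sigma H_\sigma$ with $H_+,H_-\in\mathfrak h$. It is blind
for TP if and only if, in addition, $H_+=H_-$. The same holds at any single
energy, with polynomials in $c$.

(ii) Two effective amplitudes give the same LP distributions to all orders in
$1/\Lambda$ if and only if $M'_\sigma=M_\sigma\exp H_\sigma$, where
$H_\sigma=\sum_{n\ge1}\Lambda^{-2n}H^{(n)}_\sigma$ and
$H_\sigma^{(n)}\in\mathfrak h$. They give the same TP distributions if and only
if, in addition, $H_+=H_-$.
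\end{theorem}

The stated conditions are sufficient, because $\exp H_\sigma$ is unitary and
cancels in the relevant $R^{\sigma\sigma'}$. We prove necessity in four steps.
Put $X=M^0_+$ and $Y=M^0_-$. For $0<\theta<\pi$ both matrices have rank 2, since
their two columns have the same non-zero $z$ component and different $x$
components.

\medskip\noindent 1. \emph{LP at a fixed angle.}
The condition is $\delta X X^\dagger+X\delta X^\dagger=0$. Let $\Pi$ project on
the orthogonal complement of the columns of $X$. Then
$\Pi\,\delta XX^\dagger=0$, so $\Pi\,\delta X=0$, and $\delta X=XH$ for some
$2\times2$ matrix $H$. The condition becomes $X(H+H^\dagger)X^\dagger=0$, so $H$
is anti-Hermitian. The same argument applies separately to $Y$.

\medskip\noindent 2. \emph{TP at a fixed angle.}
Applying the projectors for $X$ and $Y$ to
$\delta XY^\dagger+X\delta Y^\dagger=0$ gives $\delta X=XH$ and
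$\delta Y=-YH^\dagger$, with $H$ so far arbitrary. The remaining condition is
\begin{equation}\label{Q}
XQX^\dagger=YQY^\dagger,\qquad Q=H+H^\dagger .
\end{equation}
Since $N_{-\sigma,-\lambda}=N^*_{\sigma\lambda}$, the matrix $Y$ is
$(g_-/g_+)X^*$ with its columns exchanged. We equate the second elementary
symmetric functions of the eigenvalues on the two sides of Eq.~(\ref{Q}):
\begin{equation}
\det Q\,\det(X^\dagger X)=(g_-/g_+)^4\det Q\,\det(X^\dagger X).
\end{equation}
Hence $\det Q=0$, and $Q=\pm\psi\psi^\dagger$ for a two-vector $\psi$. By
Eq.~(\ref{Q}), $X\psi$ and $Y\psi$ agree up to a phase. Their $z$ components give
$|g_+||\psi_1+\psi_2|=|g_-||\psi_1+\psi_2|$, so $\psi_2=-\psi_1$. For such a
vector $|Y\psi|=|g_-/g_+|\,|X\psi|$, which forces $\psi=0$. Thus $H$ is
anti-Hermitian and $\delta Y=YH$.

\medskip\noindent 3. \emph{Locality.}
By steps 1 and 2, a blind amplitude has the form~(\ref{blind}) with some
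functions $\chi_\pm$ and $w$. We must show that they are polynomials. Apart from
the factor $g_\sigma$, the coefficients of $C$ and $B$ in Eq.~(\ref{blind}) are
\begin{equation}\label{coef}
-2(i\chi_\lambda+w_\lambda),\qquad
-2\eta(i\chi_\lambda+w_\lambda)+4D(c-\eta)\,w_\lambda .
\end{equation}
Both are polynomials by Eq.~(\ref{local}), and so is $D(c-\eta)w_\lambda$. Now
$D(c-\eta)$ equals $t$ for one photon helicity and $-u$ for the other. Since
$w_-=-w_+^*$, both $tw$ and $uw$ are polynomials. As $t$ and $u$ have no common
factor, $w$ is a polynomial, and then so are $\chi_\pm$. At a fixed energy the
same reasoning applies to $1-c$ and $1+c$. This proves (i).

\medskip\noindent 4. \emph{Higher orders.}
We first show that $\delta M\,H$ is local if $\delta M$ is local and
$H\in\mathfrak h$. Only the off-diagonal entries of $H$ need discussion. For
either helicity $f_\lambda(p_-,p_+)^2=stu/8$, so
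\begin{equation}
stu\,\delta M_{\sigma,-\lambda}=8f_\lambda(p_-,p_+)
\left\{f_\lambda(p_-,p_+)\,\delta M_{\sigma,-\lambda}\right\}.
\end{equation}
In the braces the photon enters through the product of field strengths
$f_\lambda^{\mu\nu}f_{-\lambda}^{\rho\tau}$. This contains two photon spinors of
each chirality, and is therefore a polynomial in $k_1$. The right-hand side is
thus a local amplitude of helicity $\lambda$. Together with Eq.~(\ref{blind}),
this shows that $M\exp H$ is again an effective amplitude.

Now let $M$ and $M'$ have the same distributions, and suppose that $M'_\sigma$
and $M_\sigma\exp H_\sigma$ agree below order $\Lambda^{-2n}$. Their difference
at that order is local and blind, so by (i) it equals
$M^0_\sigma H^{(n)}_\sigma$. Adding $\Lambda^{-2n}H_\sigma^{(n)}$ to $H_\sigma$
extends the agreement by one order. For TP, $H_+^{(n)}=H_-^{(n)}$ at each step.
Induction proves (ii).

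\medskip
In particular, an amplitude that is blind for TP is blind for every beam
polarization. One TP run distinguishes everything that any set of runs at the
same energy can distinguish.

\section{Measurable combinations of the BSM couplings}\label{sec:meas}

We now work at linear order and at one energy. A linear combination of couplings
is determined by the data if and only if it vanishes on all blind amplitudes of
the class considered. The results of this section are collected in
Table~\ref{tab:count}.

\begin{table}[t]
\centering
\begin{tabular}{||l|c|c|c||}\hline
Parameters & Total & LP & TP\\ \hline\hline
TGCs, with no other interaction & 16 & 16 & 16\\ \hline
TGCs, with arbitrary contact interactions & 16 & 4 & 8\\ \hline
SMEFT at dimension 8 & 9 & 8 & 9\\ \hline
\end{tabular}
\caption{The number of real parameters, and the number of independent
combinations of them determined by the complete LP or TP distributions at one
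energy.}
\label{tab:count}
\end{table}

\subsection{Anomalous TGCs}

Suppose first that the coefficients in Eq.~(\ref{local}) do not depend on
$\theta$. This covers the TGCs and the contact interactions of
Table~\ref{tab:red} with constant couplings. For a blind amplitude,
Eq.~(\ref{coef}) then gives $w=0$, and the term $yA$ in Eq.~(\ref{G}) gives
$\chi_\pm=0$. All such amplitudes can therefore be distinguished, with either LP
or TP.

The situation changes when general contact interactions are allowed. Write
$\chi_\lambda=\pi_0+\lambda\pi_3$ and $sw_\lambda=\lambda\pi_2+i\pi_1$, with real
polynomials $\pi_j(c)$, and define
$\pi_j^{(k)}=\frac34\int_{-1}^1dc\,S^2c^k\pi_j$ for $k=0,1$. These eight moments
can take any real values. Inserting Eq.~(\ref{blind}) in Eq.~(\ref{proj}) and
comparing with Eq.~(\ref{tgc}), we obtain the TGCs contained in a blind
amplitude:
\begin{equation}\label{fake}
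\begin{aligned}
h_1^\sigma/g_\sigma&=-(\pi_0+s\pi_1)^{(1)}+\sigma\pi_3^{(0)}
-i\sigma s\,\pi_2^{(0)},\\
\bar h_1^\sigma/g_\sigma&=(\pi_0+\pi_1)^{(1)}+\sigma\pi_3^{(0)}
-i\sigma\pi_2^{(0)},\\
h_3^\sigma/g_\sigma&=-s\,\pi_2^{(1)}-i\pi_3^{(1)}
+i\sigma(\pi_0+s\pi_1)^{(0)},\\
\bar h_3^\sigma/g_\sigma&=\pi_2^{(1)}+i\pi_3^{(1)}
+i\sigma(\pi_0+\pi_1)^{(0)} .
\end{aligned}
\end{equation}
For LP the moments are independent for the two chiralities. The right-hand sides
span six real dimensions out of eight for each $\sigma$, the two constraints
being $\im(h_1-s\bar h_1)=0$ and $\re(h_3+s\bar h_3)=0$. The measurable TGCs are
therefore spanned by the four quantities
\begin{equation}\label{four}
\im(2h_1^V-s\,h_2^V),\qquad \re\{2(s+1)h_3^V-s(s-1)h_4^V\},\qquad V=\gamma,Z.
\end{equation}
No combination of the real CP-violating TGCs is among them.

For TP the same eight moments serve both chiralities. They can be recovered from
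Eq.~(\ref{fake}) because $s\ne1$, so exactly $16-8=8$ combinations are
measurable. They are those of Eq.~(\ref{four}) together with
\begin{equation}\label{eight}
\re h_2^\gamma,\qquad \re h_3^\gamma,\qquad \im\hat h_1,\qquad
\im(2\hat h_3-D\hat h_4),
\end{equation}
where
\begin{equation}
\hat h_i=\tfrac12(g_-h_i^++g_+h_i^-)=g_Vh_i^\gamma+(g_V^2-g_A^2)h_i^Z .
\end{equation}
Indeed, in Eq.~(\ref{fake}) $\re(h_1-\bar h_1)^\sigma$ and $\re h_3^\sigma$ are
proportional to $g_\sigma$, and so have no $V=\gamma$ part. Likewise
$\im h_1^\sigma$ and $\im(h_3+\bar h_3)^\sigma$ are proportional to
$\sigma g_\sigma$, and so drop out of $\hat h$. Thus TP determines
$\re h_2^\gamma$, $\re h_3^\gamma$ and $\re h_4^\gamma$ individually, whatever
contact interactions are present.

The degeneracies of the real TGCs do not rely on absorptive parts. The amplitudes
$iA$, $iB$ and $C$ come from Hermitian operators. This property is preserved by
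factors of $s$ and $iy$, which insert derivatives, and of $i\lambda$, which
replaces $F_{\mu\nu}$ by its dual. Hence Eq.~(\ref{blind}) comes from a Hermitian
operator when $\pi_3$ is constant and $\pi_{0,1,2}\propto y$. These choices
already give all the real parts in Eq.~(\ref{fake}).

\subsection{The SMEFT at dimension 8}

We work at tree level through order $\Lambda^{-4}$, without chirality-flipping
operators. There is no on-shell $ZZ\gamma$ or $Z\gamma\gamma$ amplitude, so the
only poles are those of electron exchange. They are contained in $M^0$ with the
physical $g_\sigma$, and the remainder is local.

An operator with Higgs fields contains at least two of them, and in unitary gauge
it gives relevant vertices of dimension at most 6. At fixed angle its amplitude
grows at most as $s$ for a transverse $Z$ and as $s^{3/2}$ for a longitudinal
one. By Eq.~(\ref{ABC}) its local part is then a constant multiple of $A$. This
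amounts to real constants $h_1^\pm$ and $h_3^\pm$.

In the complete bases of Refs.~\cite{Murphy,Li}, the only other operators that
contribute have two leptons, two field strengths and one derivative. Let
\begin{equation}
\Theta_\sigma^{\mu\nu}=i\bar e_\sigma\gamma^\mu\partial^\nu e_\sigma
-i(\partial^\nu\bar e_\sigma)\gamma^\mu e_\sigma .
\end{equation}
As shown in Appendix~\ref{app:amp}, the $Z\gamma$ parts of these operators give
\begin{equation}\label{T}
\begin{aligned}
F_{\mu\rho}Z_\nu{}^\rho(\Theta_\sigma^{\mu\nu}+\Theta_\sigma^{\nu\mu})
&\ \to\ T=[s,\,c,\,\eta-2c],\\
F_{\mu\rho}Z_\nu{}^\rho(\Theta_\sigma^{\mu\nu}-\Theta_\sigma^{\nu\mu})
&\ \to\ -\eta(sA-2B).
\end{aligned}
\end{equation}
Replacing $F_{\mu\nu}$ by
$\tilde F_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\tau}F^{\rho\tau}$ multiplies these
by $i\lambda$. Operators with two identical field strengths give only $T$ itself,
because $X_{\mu\rho}X_\nu{}^\rho$ is symmetric and
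$\tilde X_{\mu\rho}X_\nu{}^\rho\propto g_{\mu\nu}$. The other three structures
need one hypercharge and one $SU(2)$ field strength. They therefore need an
isotriplet current, which exists only for $\sigma=-1$. The amplitude has nine
real parameters:
\begin{equation}\label{smeft}
\delta M_{\sigma\lambda}=(ih_1^\sigma+\lambda h_3^\sigma)A+\xi_\sigma T
+\delta_{\sigma,-}\left\{i\lambda\kappa\,T
+(i\zeta_1+\lambda\zeta_3)(sA-2B)\right\}.
\end{equation}
By Eq.~(\ref{proj}), $T$ has no TGC part, and all other terms are pure TGCs. The
$\xi_\sigma$ are the couplings considered in Ref.~\cite{BR}, and $\zeta_{1,3}$
correspond to pure gauge operators of Refs.~\cite{EHX20,EHX25}.

\begin{theorem}\label{thm2}
The amplitude~(\ref{smeft}) is blind for LP if and only if $h_1^-=-\kappa$ and
the other seven parameters vanish. It is then blind at every energy. It is blind
for TP only if it vanishes.
\end{theorem}

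To prove this, let $\tau$ be the total coefficient of $T$. The components $x_0$
and $x_1$ of Eq.~(\ref{smeft}) are linear in $c$, with slopes $\tau$ and
$-2\tau$. Comparison with Eq.~(\ref{blind}) gives
\begin{equation}
i\chi_\lambda+s^2w_\lambda=i\chi_\lambda+sw_\lambda=\tau/g_\sigma .
\end{equation}
Hence $w=0$ and $\tau$ is imaginary, so that $\xi_\sigma=0$. We are left with
$\delta M_{+\lambda}=0$ and, since $G=T+\eta A$,
\begin{equation}\label{kappa}
\delta M_{-,\lambda}=i\lambda\kappa\,G=\kappa\,(i\lambda T-iA).
\end{equation}
This is blind for LP at all energies. It has $H_+=0$, so it is blind for TP only
if $\kappa=0$.

\medskip
With $m_Z$ restored, and up to an overall sign convention, Eq.~(\ref{kappa}) is
generated by the CP-violating interaction
\begin{equation}\label{Lk}
{\cal L}_\kappa=\frac{e^2\kappa}{4s_Wc_Wm_Z^4}
\left\{\tilde F_{\mu\rho}Z_\nu{}^\rho(\Theta_-^{\mu\nu}+\Theta_-^{\nu\mu})
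-m_Z^2F_{\mu\nu}Z^\mu\,\bar e_L\gamma^\nu e_L\right\}.
\end{equation}
Its TGC part is
\begin{equation}\label{hk}
h_1^Z=\kappa/2,\qquad h_1^\gamma=-2s_W^2\kappa .
\end{equation}
Both terms of Eq.~(\ref{Lk}) occur in the SMEFT. The first is the $Z\gamma$ part
of $\tilde B_{\mu\rho}W^{a\,\rho}_\nu$ coupled to the isotriplet form of
$\Theta_-^{\mu\nu}+\Theta_-^{\nu\mu}$. The second has the amplitude of the TGC
operator $i\Phi^\dagger W_{\mu\nu}W^{\mu\rho}\{D_\rho,D^\nu\}\Phi+{\rm h.c.}$ of
Ref.~\cite{Degrande}, with $\Phi$ the Higgs doublet, which affects only
left-handed electrons~\cite{EHX25}.

The combined effect is to multiply $M^0_{-,\lambda}$ by
$1+i\lambda\kappa tu/g_-$. At first order this only turns the plane of
polarization of the photon. At second order the left-handed rate is multiplied by
$1+(\kappa tu/g_-)^2$. That would bound $|\kappa|$ if all operators of order
$\Lambda^{-8}$ were assumed absent, but it reveals neither the sign of $\kappa$
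nor any CP violation. By Theorem~\ref{thm}(ii), higher operators can cancel it
exactly.

\section{\boldmath Angular asymmetry for the coupling $\kappa$}\label{sec:asym}

The amplitude~(\ref{kappa}) changes the interference of the two chiralities by
\begin{equation}
\delta R^{+-}=-\tfrac i2\,\kappa g_+
\left(N_{++}N_{+-}^T-N_{+-}N_{++}^T\right).
\end{equation}
This matrix is antisymmetric. Even with TP, therefore, $\kappa$ is absent from
the spin-summed distributions of Ref.~\cite{ALPR}, and from the decay
distribution if $f$ is not distinguished from $\bar f$. Using
\begin{equation}
N_{++}\times N_{+-}=2(s-1)S\,\big(2irc,\,-2r,\,i(s+1)S\big),
\end{equation}
we find its complete linear effect to be
\begin{align}
\delta\frac{d\sigma}{d\Omega\,d\Omega_\ell}
=&-\frac{3\,{\cal B}\,{\rm Br}_f}{32\pi}\,\kappa\,g_+A_fP_T\overline P_T\,(s-1)S
\nonumber\\
&\times\left\{\big((s+1)S\ell_z+2rc\,\ell_x\big)\sin2\phi
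+2r\ell_y\cos2\phi\right\}.
\end{align}

The leading term combines an azimuthal asymmetry of the photon with a
forward-backward asymmetry of the decay. For an even weight ${\cal W}(c)$, it is
isolated by
\begin{equation}
{\cal O}_{\cal W}=\int d\sigma\;{\cal W}(c)\,\ell_z\sin2\phi .
\end{equation}
A correlation of $\sin2\phi$ with the $Z$ helicity was proposed in
Ref.~\cite{AGPR} as a probe of $\re h_1^Z$. To separate $\kappa$ from the TGCs we
need the contributions of all the couplings. From Eq.~(\ref{master}),
\begin{equation}
{\cal O}_{\cal W}=-\frac{\pi}{16}{\cal B}\,{\rm Br}_fA_fP_T\overline P_T
\int dc\,{\cal W}\,\im{\cal Z},\qquad
{\cal Z}=i(R^{+-}_{xy}-R^{+-}_{yx}).
\end{equation}
The quantity ${\cal Z}$ vanishes in the SM. For $\delta M=[x_2,x_0,x_1]$ it is,
at linear order,
\begin{equation}
{\cal Z}=-\sum_\lambda\lambda\left\{
g_-\big(sS^2x_2+(c+\lambda)x_0\big)_{\sigma=+}
+g_+\big(sS^2x_2+(c-\lambda)x_0\big)^*_{\sigma=-}\right\}.
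\end{equation}
Inserting Eq.~(\ref{smeft}) gives
\begin{gather}
{\cal O}_{\cal W}=-\frac{\pi}{8}{\cal B}\,{\rm Br}_fA_fP_T\overline P_T
\int dc\,{\cal W}\left\{\kappa\,g_+(s^2-1)S^2+\Delta\right\},\label{O}\\
\Delta=g_-h_1^++g_+(h_1^-+s\zeta_1+\kappa).
\end{gather}
The TGC terms in $\Delta$ are the effect found in Ref.~\cite{AGPR}. The new term
is enhanced over them by $s^2-1$.

We use two weights,
\begin{equation}
{\cal W}_1=S^4,\qquad {\cal W}_2=S^2\left(S^2-\tfrac45\right).
\end{equation}
The second has zero integral. It therefore measures $\kappa$ independently of the
other eight parameters, with no further input. The first is more sensitive, but
requires $\Delta$. Since $\Delta$ vanishes on the blind direction,
Theorem~\ref{thm2} shows that LP data determine it.

\section{Numerical analysis}\label{sec:num}

For integrated luminosity $L$, the variance of ${\cal O}_{\cal W}$ in the SM is
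$L^{-1}\int d\sigma\,{\cal W}^2\ell_z^2\sin^22\phi$. The $\phi$ integration
removes $R^{+-}$, and the decay integration leaves
$\frac25{\rm tr}R-\frac15R_{zz}$, where $R=R^{++}+R^{--}$. With
${\cal A}=g_V^2+g_A^2$ and $\omega=4s/(s-1)^2$, Eq.~(\ref{sm}) gives
\begin{equation}
{\rm tr}R=16{\cal A}\,\frac{1+c^2+\omega}{S^2},\qquad R_{zz}=8{\cal A}\,\omega .
\end{equation}
The variance is thus $2\pi{\cal B}\,{\rm Br}_f{\cal A}I_2/(5L)$, and the $\kappa$
term of Eq.~(\ref{O}) is proportional to $I_1$, where
\begin{equation}
I_1=\int dc\,{\cal W}S^2,\qquad
I_2=\int dc\,{\cal W}^2\left(\frac{1+c^2+\omega}{S^2}-\frac\omega4\right).
\end{equation}
The integrals are elementary:
\begin{equation}
{\cal W}_1:\ \ I_1=\frac{32}{35},\ \ \frac{I_2}{I_1}=\frac{10+7\omega}{9};
\qquad
{\cal W}_2:\ \ I_1=\frac{32}{525},\ \ \frac{I_2}{I_1}=\frac{22+13\omega}{15}.
\end{equation}
Both weights vanish along the beam. A cut at $10^\circ$, with the constant
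$\frac45$ readjusted to keep a zero integral, changes $\sqrt{I_2}/I_1$ by less
than $1\%$.

Decay channels are combined with weights proportional to their analysing powers.
They then enter only through ${\cal E}=\sum_f{\rm Br}_f\,\varepsilon_fA_f^2$,
where $\varepsilon_f$ is the efficiency multiplied by the squared dilution from
wrong charge assignments. As in Ref.~\cite{ALPR}, we take the 90\% CL sensitivity
to be 1.64 SM standard deviations. The result is
\begin{equation}\label{lim}
\kappa_{\rm lim}=\frac{1.64\times8}{g_+P_T\overline P_T\,(s^2-1)}\,
\sqrt{\frac{2{\cal A}}{5\pi{\cal B}L\,{\cal E}}}\ \frac{\sqrt{I_2}}{I_1}.
\end{equation}

Table~\ref{tab:lim} evaluates this formula for $P_T=0.8$, $\overline P_T=0.6$,
$\alpha=1/128$ and $s_W^2=0.231$. Its two rows use the energies and luminosities
of Refs.~\cite{ALPR} and \cite{EHX25}. Electrons and muons alone give
${\cal E}=1.5\times10^{-3}$. For $b$ quarks ${\rm Br}_bA_b^2=0.13$, and an
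assumed $\varepsilon_b=0.3$ raises the total to ${\cal E}\simeq0.04$.

\begin{table}[t]
\centering
\begin{tabular}{||c|c|c||c|c||}\hline
$\sqrt s$ (GeV) & $L$ (fb$^{-1}$) & ${\cal B}$ (fb)
& ${\cal W}_1$ ($\Delta$ known) & ${\cal W}_2$ (no other input)\\ \hline\hline
800 & 500 & 12.9 & $1.3\times10^{-4}$ & $5.5\times10^{-4}$\\ \hline
1000 & 5000 & 8.29 & $2.0\times10^{-5}$ & $8.9\times10^{-5}$\\ \hline
\end{tabular}
\caption{Statistical 90\% CL sensitivities to $\kappa$ from Eq.~(\ref{lim}), for
${\cal E}=0.04$. They scale as ${\cal E}^{-1/2}$. With unpolarized or LP beams
there is no linear-order sensitivity along the direction~(\ref{kappa}).}
\label{tab:lim}
\end{table}

The weight ${\cal W}_1$ needs only a rough value of $\Delta$. By Eq.~(\ref{O}),
an error $\delta\Delta$ shifts $\kappa$ by $7\,\delta\Delta/\{6g_+(s^2-1)\}$. At
800~GeV, even $\delta\Delta=10^{-2}$ gives a shift of only $2\times10^{-6}$.

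By Eq.~(\ref{hk}), the 1~TeV entries correspond to $|h_1^Z|<1.0\times10^{-5}$ and
$4.5\times10^{-5}$ along the direction that LP leaves open. For comparison, the
binned analysis of Ref.~\cite{EHX25} gives a $2\sigma$ reach of
$(1.2\mbox{--}1.6)\times10^{-5}$ at the same energy and luminosity, when $h_1^Z$
is the only non-zero coupling.

\section{Discussion and Conclusions}\label{sec:concl}

The correspondence between TGCs and contact interactions in Ref.~\cite{ALPR}
relates amplitudes, for a finite list of couplings. We have obtained the
corresponding statement for distributions, for all local chirality-conserving
interactions and to all orders in their coefficients. Theorem~\ref{thm} lists
every degeneracy. It also gives the exact scope of a test of the TGC hypothesis:
agreement with the data establishes that hypothesis only up to the rotations
generated by Eq.~(\ref{H}).

The TGCs that can be quoted without assumptions about contact interactions are
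those of Eq.~(\ref{four}) for LP, and those of Eqs.~(\ref{four}) and
(\ref{eight}) for TP. In the SMEFT at dimension 8, unpolarized and LP beams miss
the interaction~(\ref{Lk}). No optimal observable, multivariate analysis or
energy scan can recover it at linear order, because the fully differential cross
section does not change. Transverse polarization together with identification of
the fermion charge is both necessary and sufficient to complete the measurement.

Our statements concern this process at tree level, with an on-shell $Z$ and an
unobserved photon polarization. Radiative corrections and non-resonant diagrams
can lift the degeneracies through effects suppressed by a loop factor or by
$\Gamma_Z/m_Z$. Other processes can constrain the same SMEFT operators. The
entries of Table~\ref{tab:lim} are statistical estimates from a closed formula,
without backgrounds, initial-state radiation or detector effects.

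\appendix

\section{Evaluation of the amplitudes}\label{app:amp}

In the frame of Sec.~\ref{sec:form}, with metric $(+,-,-,-)$,
\begin{equation}
\begin{gathered}
q=(r,0,0,0),\qquad P=r(0,-S,0,c),\qquad k_1=\frac Dr(1,0,0,1),\\
J=r(0,c,i\sigma,S),\qquad a=\frac1{\sqrt2}(0,1,-i\lambda,0).
\end{gathered}
\end{equation}
The three values of $b$ are $(0,1,0,0)$, $(0,0,1,0)$ and
$(-D/r,0,0,(s+1)/(2r))$. Writing products with $b$ as three-vectors, we have
\begin{equation}\label{prod}
\begin{gathered}
J\cdot a=-\frac{r(c+\eta)}{\sqrt2},\qquad P\cdot a=\frac{rS}{\sqrt2},\qquad
J\cdot k_1=-DS,\qquad P\cdot k_1=-Dc,\\
q\cdot k_1=D,\qquad a\cdot b=-\frac{\bm e_{-\lambda}}{\sqrt2},\qquad
k_1\cdot b=q\cdot b=-D\hat{\bm z},\\
J\cdot b=-\big(rc,\,i\sigma r,\,\tfrac12(s+1)S\big),\qquad
P\cdot b=\big(rS,\,0,\,-\tfrac12(s+1)c\big).
\end{gathered}
\end{equation}
Equation~(\ref{ABC}) and $f(p_-,p_+)=-rDS/(2\sqrt2)$ follow by substitution.

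\medskip\noindent 1. With the Dirac equation, the two SM diagrams give
\begin{equation}
\frac{M^0}{g_\sigma}=2\,J\cdot b\left(\frac{p_-\cdot a}{t}
-\frac{p_+\cdot a}{u}\right)-\frac{\bar v\,(b\cdot\gamma)\,\Sigma\,u}{t}
-\frac{\bar v\,\Sigma\,(b\cdot\gamma)\,u}{u},
\end{equation}
where $\Sigma=(k_1\cdot\gamma)(a\cdot\gamma)$. This matrix acts on one chirality
only, so that $\Sigma u=0$ for $\eta=1$ and $\bar v\Sigma=0$ for $\eta=-1$. Since
$\bar v\,[b\cdot\gamma,\Sigma]\,u=2A$, both cases give
\begin{equation}
\frac{M^0}{g_\sigma}=-\frac{\sqrt2\,r}{DS}\,J\cdot b-\frac{2A}{D(c+\eta)} .
\end{equation}
This is Eq.~(\ref{sm}), because $S^2=(c+\eta)(\eta-c)$. The same commutator gives
$\bar v\,\Sigma\,(b\cdot\gamma)u=-(1+\eta)A$, the last entry of
Table~\ref{tab:red}.

\medskip\noindent 2. A Levi-Civita contraction is minus the determinant of the
four contravariant vectors. Expanding the determinants gives
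\begin{equation}\label{eps}
\begin{aligned}
\epsilon(a,X,Y,k_1)&=-i\lambda f(X,Y),\\
D\,\epsilon(a,b,J,q)&=-i\lambda\,[0,-s,\tfrac12(s+1)]=-i\lambda(sA-B).
\end{aligned}
\end{equation}
The first identity also shows that $F\to\tilde F$ multiplies an amplitude by
$i\lambda$.

\medskip\noindent 3. The matrix element of $\Theta^{\mu\nu}$ is $J^\mu P^\nu$.
For $Y\cdot q=0$, that of $F_{\mu\rho}Z_\nu{}^\rho X^\mu Y^\nu$ is $-U(X,Y)$,
where
\begin{equation}
U(X,Y)=-(X\cdot k_1)(Y\cdot k_1)(a\cdot b)
+(X\cdot a)\left\{(Y\cdot k_1)(k_1\cdot b)+D\,Y\cdot b\right\}.
\end{equation}
From Eq.~(\ref{prod}),
\begin{equation}
U(J,P)=\tfrac12[-s,\,-c-s\eta,\,2c],\qquad
U(P,J)=\tfrac12[-s,\,-c+s\eta,\,2c-2\eta].
\end{equation}
Their sum and difference give Eq.~(\ref{T}).

\section{Completeness of the contact basis}\label{app:basis}

Every amplitude~(\ref{local}) is local, since $\sigma$ and $\lambda$ can be
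selected with $\gamma_5$ and $\tilde F$. For the converse, fix $\sigma$ and
$\lambda$. By Eq.~(\ref{ABC}), $A$, $B$ and $C$ are generically independent, so a
local amplitude has unique coefficients $\alpha,\beta,\gamma$. By Cramer's rule
these are rational functions of the helicity spinors. They are invariant under
Lorentz and little-group transformations, and are therefore rational in $t$ and
$u$.

Suppose that their least common denominator vanishes on a curve in the complex
$(t,u)$ plane. A local amplitude is finite at all complex momenta with
$k_1\ne0$. After multiplying by the denominator, we obtain at a generic point of
the curve a relation
\begin{equation}\label{rel}
\alpha'A+\beta'B+\gamma'C=0,\qquad(\alpha',\beta',\gamma')\ne0 .
\end{equation}
It must hold, with the same coefficients, for \emph{every} complex configuration
having these values of $t$ and $u$.

Label the photon by 3, and take its field strength to be proportional to
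$|3][3|$. The other helicity follows by exchanging angle and square brackets.
Label the leptons 1 and 2 so that $J^\mu\propto\langle1|\gamma^\mu|2]$. Then
\begin{equation}
A\propto[23]\;b\cdot n,\qquad n^\mu=\langle1|\gamma^\mu|3],\qquad
f(q,J)\propto\langle12\rangle[23]^2 .
\end{equation}
Any values of $t$ and $u$, not both zero, can be reached with
$\langle12\rangle=[23]=1$. Since $b$ is restricted only by $b\cdot k_2=0$,
Eq.~(\ref{rel}) is a linear relation among $n$, $p_1+p_2$ and $p_1-p_2$, modulo
$k_2=p_1+p_2-k_1$.

If $p_1\cdot k_1\neq0$, the vectors $p_1$, $k_1$, $n$ and
$\langle3|\gamma^\mu|1]$ form a basis. The component of $p_2$ along the last one
is proportional to $\langle12\rangle[23]\ne0$. Hence $n$, $p_1$, $p_2$ and $k_2$
are independent, and there is no relation.

The curve can therefore only be $p_1\cdot k_1=0$. At a generic point of it there
are two kinds of configuration. In both, $p_1$, $p_2$ and $k_1$ are independent,
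so the relation is unique up to scale.
\begin{itemize}
\item If $\langle13\rangle=0\ne[13]$, then $n\propto k_1$, which equals
$p_1+p_2$ modulo $k_2$. This requires $\gamma'=0$.
\item If $[13]=0\ne\langle13\rangle$, then $n\propto p_1$. This requires
$\gamma'\ne0$.
\end{itemize}
The two requirements are incompatible. The denominator has no zeros, and
$\alpha$, $\beta$ and $\gamma$ are polynomials.

\begin{thebibliography}{99}
\bibitem{MP} G.~Moortgat-Pick et al., Phys.\ Rept.\ {\bf 460} (2008) 131
[hep-ph/0507011].
\bibitem{Hag} K.~Hagiwara, R.~D.~Peccei, D.~Zeppenfeld and K.~Hikasa,
Nucl.\ Phys.\ B {\bf 282} (1987) 253.
\bibitem{GLR} G.~J.~Gounaris, J.~Layssac and F.~M.~Renard,
Phys.\ Rev.\ D {\bf 61} (2000) 073013 [hep-ph/9910395].
\bibitem{AL} K.~J.~Abraham and B.~Lampe, Phys.\ Lett.\ B {\bf 446} (1999) 163.
\bibitem{AR} B.~Ananthanarayan and S.~D.~Rindani,
Phys.\ Lett.\ B {\bf 606} (2005) 107; JHEP {\bf 10} (2005) 077.
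\bibitem{ALPR} B.~Ananthanarayan, J.~Lahiri, M.~Patra and S.~D.~Rindani,
JHEP {\bf 08} (2014) 124 [arXiv:1404.4845].
\bibitem{RS} R.~Rahaman and R.~K.~Singh, arXiv:1604.06677; arXiv:1703.06437.
\bibitem{JL} S.~Jahedi and J.~Lahiri, arXiv:2212.05121.
\bibitem{Degrande} C.~Degrande, JHEP {\bf 02} (2014) 101 [arXiv:1308.6323].
\bibitem{EHX20} J.~Ellis, H.-J.~He and R.-Q.~Xiao,
Sci.\ China Phys.\ Mech.\ Astron.\ {\bf 64} (2021) 221062 [arXiv:2008.04298].
\bibitem{EHX22} J.~Ellis, H.-J.~He and R.-Q.~Xiao, arXiv:2206.11676.
\bibitem{EHX25} J.~Ellis, H.-J.~He and R.-Q.~Xiao,
Sci.\ China Phys.\ Mech.\ Astron.\ {\bf 68} (2025) 121062 [arXiv:2504.13135].
\bibitem{CMS} CMS Collaboration, arXiv:2512.08582.
\bibitem{BR} B.~Bellazzini and F.~Riva, arXiv:1806.09640.
\bibitem{Murphy} C.~W.~Murphy, JHEP {\bf 10} (2020) 174 [arXiv:2005.00059].
\bibitem{Li} H.-L.~Li, Z.~Ren, J.~Shu, M.-L.~Xiao, J.-H.~Yu and Y.-H.~Zheng,
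Phys.\ Rev.\ D {\bf 104} (2021) 015026 [arXiv:2005.00008].
\bibitem{DKMSW} G.~Durieux, T.~Kitahara, C.~S.~Machado, Y.~Shadmi and Y.~Weiss,
JHEP {\bf 12} (2020) 175 [arXiv:2008.09652].
\bibitem{BC} L.~Bradshaw and S.~Chang, arXiv:2304.06063.
\bibitem{HJW} L.~P.~Hughston, R.~Jozsa and W.~K.~Wootters,
Phys.\ Lett.\ A {\bf 183} (1993) 14.
\bibitem{Egede} U.~Egede, T.~Hurth, J.~Matias, M.~Ramon and W.~Reece,
JHEP {\bf 10} (2010) 056 [arXiv:1005.0571].
\bibitem{Hikasa} K.~Hikasa, Phys.\ Rev.\ D {\bf 33} (1986) 3203.
\bibitem{AGPR} B.~Ananthanarayan, S.~K.~Garg, M.~Patra and S.~D.~Rindani,
Phys.\ Rev.\ D {\bf 85} (2012) 034006 [arXiv:1104.3645].
\end{thebibliography}

\end{document}
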